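\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\ri}{{\rm i}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\Real}{Re}

\begin{document}

\title{Generic Band Structure of Isotropic Photonic Crystals and\\ the Spectral Edge Conjecture for Maxwell Equations}
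\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Effective models for light near a photonic band gap, such as the coupled mode equations for gap solitons, presuppose that the gap edge is a simple and non-degenerate extremum of the band structure. We prove that this holds for a generic scalar permittivity, both in three-dimensional crystals and for out-of-plane waves in two-dimensional ones. This is the spectral edge conjecture for Maxwell equations. More generally, generic bands are Morse functions away from crossings, have distinct critical values up to time reversal, and cross only conically. It suffices to perturb the permittivity in an arbitrarily small ball, and inversion symmetry may be preserved. The proof uses analyticity and homogenization to obtain anisotropic perturbations from isotropic ones. As an application, the coupled mode approximation of Dohnal and Romani holds for generic even crystals under a sign condition alone.
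\end{abstract}

\section{Introduction}\label{S:intro}

In a non-magnetic isotropic dielectric without charges and currents, the electric field $E$ and the magnetic field $H$ satisfy, in suitable units,
\begin{equation}\label{Max}
\pa_tH=-\nabla\times E,\qquad \pa_t(\epsilon E)=\nabla\times H,\qquad \nabla\cdot(\epsilon E)=\nabla\cdot H=0 .
\end{equation}
A photonic crystal of dimension $d\in\{2,3\}$ is described by a \emph{scalar} permittivity $\epsilon:\R^d\to(0,\infty)$ which is periodic with respect to a lattice $\Lambda\subset\R^d$. We write $\cQ$ for a periodicity cell, $\Lambda^*$ for the reciprocal lattice and $\B=\R^d/\Lambda^*$ for the Brillouin zone.

For $d=3$ we consider fields $E(x)e^{-\ri\omega t}$ and put $\nabla':=\nabla$, $\kappa:=0$. For $d=2$ we fix $\kappa\in\R\setminus\{0\}$, consider out-of-plane fields $E(x_1,x_2)e^{\ri(\kappa x_3-\omega t)}$ and put $\nabla':=(\pa_1,\pa_2,\ri\kappa)^T$. In both cases \eqref{Max} reduces to
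\begin{equation}\label{eq}
LE:=\nabla'\times\nabla'\times E=\lambda\epsilon E,\qquad E:\R^d\to\C^3,\quad\lambda=\omega^2>0 .
\end{equation}
Bloch waves, i.e.\ solutions $E=e^{\ri k\cdot x}p(x)$ with periodic $p$, exist when $\lambda$ equals one of the band functions $\lambda_1(k)\le\lambda_2(k)\le\dots$. We also write $\omega_n=\sqrt{\lambda_n}$. The band functions are even in $k$, and we call $k$ a \emph{symmetric point} if $2k\in\Lambda^*$. A \emph{gap edge} is a positive boundary point of the spectrum $\bigcup_n\lambda_n(\B)$.

\begin{defn}
A gap edge $\lambda_*$ is \emph{regular} if it is attained by only one band function $\lambda_n$, the level set $\{\lambda_n=\lambda_*\}\subset\B$ has the form $\{k_*,-k_*\}$, and the Hessian $\nabla^2\lambda_n(k_*)$ is definite.
\end{defn}

The asymptotic theory of waves near a gap starts from properties of this type. The example that motivates us is the time-harmonic Kerr model for $d=2$,
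\begin{equation}\label{NL}
LE-\omega^2\epsilon E=\omega^2F(E),\qquad F_e(E)=\sum_{a,b,c=1}^3\underline\chi_{abce}E_aE_b\overline{E_c},
\end{equation}
where $\underline\chi_{abce}=\chi^{(3)}_{cbae}+\chi^{(3)}_{acbe}+\chi^{(3)}_{abce}$ and $\chi^{(3)}$ is the cubic susceptibility. Dohnal and D\"orfler \cite{DD} derived coupled mode equations (CMEs) for the envelopes of its gap solitons, and Dohnal and Romani \cite{DR} justified them. The theorem of \cite{DR} assumes that the edge is attained at finitely many points, by a simple eigenvalue with a definite Hessian. It also assumes that this band is simple almost everywhere and that the CMEs have a non-degenerate solution. Which crystals satisfy these assumptions is left open.

The \emph{spectral edge conjecture} \cite[Conjecture 5.25]{Ku16} predicts that the edges of a generic periodic operator are simple, isolated and non-degenerate. For Schr\"odinger operators, generic simplicity is due to Klopp and Ralston \cite{KR}. In two dimensions, Colin de Verdi\`ere \cite{CdV} treated finitely many bands for small potentials, Filonov and Kachkovskiy \cite{FK} showed that band extrema of scalar elliptic operators are always isolated, and Parnovski and Shterenberg \cite{PS} obtained non-degeneracy after enlarging the period. Recently Tao and Yang \cite{TY} proved the conjecture for $-\Delta+V$ in all dimensions $d\ge2$; this is the closest earlier result. For Maxwell equations, generic simplicity of cavity eigenvalues is known when the permittivity varies among matrix fields \cite{LZ}. For \eqref{eq} we are not aware of a proof of any part of the conjecture.

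Our main result proves the conjecture for \eqref{eq} and also describes all critical points and all crossings of the bands. In the simplest case $\cP$ below is the set of all positive periodic $C^\infty$ functions (the \emph{general class}), or of the even ones (the \emph{even class}). More generally, $\cP$ may consist of the smooth perturbations of a given, possibly discontinuous, crystal which are supported in a prescribed open set, see Sec.~\ref{S:ass}.

\begin{thm}\label{T:main}
Let $d=3$, or $d=2$ and $\kappa\ne0$. Let $\cP$ be a class of permittivities as in Sec.~\ref{S:ass}, and put $r=3$ for the general class and $r=2$ for the even class. For all $\epsilon$ in a residual subset of $\cP$, the positive Bloch eigenvalues have the following properties.
\begin{enumerate}[(i)]
\item All multiplicities are at most two, and the eigenvalues at symmetric points are simple. Each set $\{k:\lambda_n(k)=\lambda_{n+1}(k)>0\}$ is empty or an analytic submanifold of codimension $r$. At each of its points $k_0$ there are $v\in\R^d$ and a real $r\times d$ matrix $A$ of rank $r$ such that
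\begin{equation}\label{cone}
\left.\begin{array}{r}\lambda_{n+1}(k_0+h)\\ \lambda_{n}(k_0+h)\end{array}\right\}
=\lambda_n(k_0)+v\cdot h\pm|Ah|+O(|h|^2).
\end{equation}
\item Every critical point $k$ of a band function at a simple eigenvalue is non-degenerate, and it is symmetric if $4k\in\Lambda^*$. Two such critical points $k,k'$ with the same critical value satisfy $k'=\pm k$ in $\B$.
\item Every gap edge is regular.
\end{enumerate}
\end{thm}

Thus generic bands do not cross at all for $d=2$, and they cross only at Weyl points for $d=3$. Under inversion symmetry they cross at Dirac points for $d=2$ and along nodal lines for $d=3$. This is the rule of von Neumann and Wigner \cite{vNW}. For a single gap, genericity has a stronger form.

\begin{cor}\label{C:open}
Let $0\le m\le\infty$ and $\lambda_0>0$. Among the positive periodic $C^m$ permittivities for which $\lambda_0$ lies in a gap, those for which the edges of this gap are regular form an open and dense set. The same is true among even permittivities.
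\end{cor}

We now return to gap solitons. Let $Q$ be the positive radial $H^1$ solution of $-\Delta Q+Q=Q^3$ in $\R^2$. At a regular edge $\omega_*^2=\lambda_n(k_*)$ of an even crystal, let $E_*$ be a Bloch wave at $k_*$ with $\int_\cQ\epsilon|E_*|^2=1$ and $E_*(-x)=\overline{E_*(x)}$. Choose $\Omega\in\{\pm1\}$ so that $\omega_*+\Omega\delta^2$ lies in the gap for small $\delta>0$, and put
\[
\mathsf H:=-\Omega\nabla^2\omega_n(k_*)>0,\qquad \gamma:=\frac{\omega_*}2\int_\cQ F(E_*)\cdot\overline{E_*}\dd x .
\]

\begin{thm}\label{T:soliton}
Let $d=2$, $\kappa\neq0$, and let $\epsilon$ be a smooth even permittivity with the generic properties (i)--(iii). Let $\chi^{(3)}$ range over the real, even, periodic tensor fields of class $H^2_{\rm loc}$. For all $\chi^{(3)}$ outside a countable union of closed hyperplanes, every gap edge has $\gamma\in\R\setminus\{0\}$. If moreover $\Omega\gamma<0$, then for all small $\delta>0$ equation \eqref{NL} with $\omega=\omega_*+\Omega\delta^2$ has a solution $E\in H^2(\R^2,\C^3)$ with
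\[
\big\|E-\delta|\gamma|^{-1/2}\,Q\big(\sqrt2\,\delta\,\mathsf H^{-1/2}\,\cdot\,\big)E_*\big\|_{H^2(\R^2)}\le c\,\delta .
\]
\end{thm}

\begin{remark}
At each edge, exactly one of $\pm\chi^{(3)}$ satisfies the sign condition. The nonlinear step in Theorem~\ref{T:soliton} is the theorem of \cite{DR}. What is proved here is that its hypotheses hold.
\end{remark}

\begin{remark}
The difficulty in Theorem~\ref{T:main} is that one scalar function has to control vector fields. A perturbation $W$ of $\epsilon$ acts at first order through $\int W E\cdot\overline{E'}$, which does not see polarization. For instance, in a homogeneous medium two orthogonally polarized plane waves with the same wave vector satisfy $|E|=|E'|$ and $E\cdot\overline{E'}=0$. No scalar perturbation splits their common eigenvalue at first order. Hence the usual transversality argument for eigenvalues \cite{Uh} does not apply. In addition, $L$ is not elliptic.
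\end{remark}

\begin{remark}
The proof runs as follows. A degeneracy which occurs on a non-meagre set persists, by analyticity, under all smooth perturbations that are small merely in $L^\infty$. These include fine laminates, whose homogenized limits are anisotropic. With respect to anisotropic perturbations, the second variation has a kernel $P_{ba}(x,y)R_{ba}(x,y)$, where $P$ is a Green's function and $R$ is built from the Bloch waves. The singularity of $P$ then forces $R=0$, which is impossible.

Three ingredients are borrowed. The lamination formula is classical \cite{Ta}. The use of a pseudodifferential second variation when first-order transversality fails goes back to Henry's work on domain perturbations \cite{He}. Lemma~\ref{L:select} is a variant of a desingularization argument of Wilkie \cite{Wi}.
\end{remark}

\begin{remark}
For $d=2$ and $\kappa=0$ the system splits into two polarizations whose bands can cross stably, so this case is excluded. We do not treat larger point groups, or perturbations which keep the medium piecewise constant.
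\end{remark}

Sec.~\ref{S:lin} contains the linear theory and Sec.~\ref{S:ass} the assumptions. Theorem~\ref{T:main} and Corollary~\ref{C:open} are proved in Sec.~\ref{S:proof}, by way of a transversality theorem for all jets of the band structure. Theorem~\ref{T:soliton} is proved in Sec.~\ref{S:NL}. Two auxiliary lemmas are given in the Appendix.

\section{Function Spaces, Symmetries and Local Regularity}\label{S:lin}

\subsection{The Bloch Eigenvalue Problem}

We regard $\R^d$ as a subspace of $\R^3$ and write $\nabla'_k:=\nabla'+\ri k$ and $\langle f,g\rangle:=\int_\cQ f\cdot\overline g$. Let $V$ be the Hilbert space of periodic fields $p\in L^2_{\rm loc}(\R^d,\C^3)$ with $\nabla'\times p\in L^2_{\rm loc}$, and let $V^*$ be its antidual. Anisotropic media will be needed as a tool. We therefore let $\cS$ be the Banach space of periodic, real symmetric $3\times3$ matrix fields of class $L^\infty$, and identify scalar functions with multiples of the identity. For $\epsilon\in\cS$ define $T=T(k,\lambda,\epsilon):V\to V^*$ by
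\[
\langle Tp,q\rangle:=\langle\nabla'_k\times p,\nabla'_k\times q\rangle-\lambda\langle\epsilon p,q\rangle .
\]
We use the following standard facts for scalar $\epsilon$, see \cite{Ku01,DLPSW}. The band functions are continuous, tend to infinity with $n$, and are positive if $\kappa\ne0$. The number of $n$ with $\lambda_n(k)=\lambda>0$ is $\dim\ker T(k,\lambda,\epsilon)$. By the min-max principle for the magnetic field, $\lambda_n(k)$ depends continuously on $\epsilon\in L^\infty$, uniformly in $k$.

\begin{lem}\label{L:fred}
If $k\in\R^d$, $\lambda>0$ and $\epsilon\in\cS$ is uniformly positive, then $T$ is Fredholm of index zero.
\end{lem}
\begin{proof}
Write $V=Y\oplus Z$, where $Z=\ker(\nabla'_k\times)$ and $Y$ is $L^2$-orthogonal to $Z$. Fourier series show that $\|\nabla'_k\times y\|_{L^2}$ is equivalent to $\|y\|_{H^1}$ on $Y$, so $Y$ embeds compactly in $L^2$. Hence $T$ is a compact perturbation of the operator with the form $\langle\nabla'_k\times y,\nabla'_k\times y'\rangle-\lambda\langle\epsilon z,z'\rangle$. This form is block diagonal, coercive on $Y$ and negative definite on $Z$, so the operator is invertible.
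\end{proof}

\subsection{Symmetries}

Let $\cC E:=\overline E$ for $d=3$ and $\cC E:=(\overline{E_1},\overline{E_2},-\overline{E_3})$ for $d=2$. Let $\cJ E(x):=\overline{E(-x)}$. These are commuting antilinear involutions, and both commute with $L$. For scalar $\epsilon$, the time reversal $\cC$ maps Bloch waves at $k$ to Bloch waves at $-k$. For even $\epsilon$, the map $\cJ$ preserves the Bloch waves at each $k$.

\subsection{Local Regularity}\label{S:local}

Let $\epsilon$ be scalar, positive and smooth on a ball $B$, and let $\lambda>0$. Since $\nabla'\cdot L=0$ and $L=-\Delta+\kappa^2+\nabla'\nabla'\cdot\,$, we have on $B$
\begin{equation}\label{ell}
\Big(I+\nabla'\frac1{\lambda\epsilon}\nabla'\cdot\Big)(L-\lambda\epsilon)E=(-\Delta+\kappa^2-\lambda\epsilon)E-\nabla'(\nabla\log\epsilon\cdot E).
\end{equation}
The operator on the right is elliptic. Thus $E$ is smooth wherever $(L-\lambda\epsilon)E$ is, with the usual interior estimates.

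We call $u:=(E_1,\dots,E_d)$ the \emph{reduced field} of $E$. If $E$ solves \eqref{eq}, then $u$ solves the system with real coefficients
\begin{equation}\label{u-eq}
(-\Delta+\kappa^2-\lambda\epsilon)u-\nabla(\nabla\log\epsilon\cdot u)=0 .
\end{equation}
By Aronszajn's theorem \cite{Ar}, a solution of \eqref{u-eq} vanishing to infinite order at a point vanishes on $B$. For $d=2$ we have $\ri\kappa\epsilon E_3=-\nabla\cdot(\epsilon u)$. Hence $E$ vanishes on every open set on which $u$ does.

\begin{lem}\label{L:param}
There is a properly supported classical pseudodifferential operator $P$ of order zero on $B$ such that $(L-\lambda\epsilon)P-I$ is smoothing. For $a,b\le d$ the entry $P_{ba}$ has a real kernel and the principal symbol $-\xi_a\xi_b/(\lambda\epsilon(x)|\xi|^2)$.
\end{lem}
\begin{proof}
Compose the first factor on the left of \eqref{ell} with a properly supported parametrix of the operator on the right. This gives a left parametrix of $L-\lambda\epsilon$ with the stated principal symbol. Since $L-\lambda\epsilon$ is formally symmetric, its adjoint $P_0$ is a right parametrix. Take $P=\frac12(P_0+\cC P_0\cC)$.
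\end{proof}

\section{Assumptions}\label{S:ass}

We fix a background permittivity $\epsilon_b$ and a non-empty, open, periodic set $\cD\subset\R^d$ in which it may be modified. We assume:
\begin{enumerate}
\item[(A1)] $\epsilon_b$ is scalar, periodic, bounded and uniformly positive, and it is smooth in a neighbourhood of $\overline\cD$;
\item[(A2)] for every $\lambda>0$, a solution of $LE=\lambda\epsilon_bE$ in a connected open set vanishes identically if it vanishes on a non-empty open subset.
\end{enumerate}
The \emph{general class} is
\[
\cP:=\{\epsilon_b+W:\ W\in C^\infty(\R^d,\R)\text{ periodic},\ W=0\text{ outside }\cD,\ \operatorname{ess\,inf}(\epsilon_b+W)>0\},
\]
with the $C^\infty$ topology for $W$. In the \emph{even class} we require in addition that $\cD=-\cD$ and that $\epsilon_b$ and $W$ are even. In both cases $\cP$ is a convex, second countable Baire space. The choice $\cD=\R^d$, $\epsilon_b=1$ gives all smooth permittivities. Unique continuation is a local property, so (A2) is inherited by every $\epsilon\in\cP$.

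\begin{remark}
By \eqref{ell} and \cite{Ar}, (A2) holds if $\epsilon_b\in W^{2,\infty}$. It also holds if $\epsilon_b$ jumps across disjoint Lipschitz interfaces and agrees locally, on each side, with a positive $W^{2,\infty}$ function. Indeed, a solution vanishing on one side of an interface also solves the equation with the coefficient of the other side, cf.\ \cite{BCT}. So Theorem~\ref{T:main} applies to crystals made of rods or spheres, with $\cD$ the periodic repetition of a small ball inside one material.
\end{remark}

\section{Proof of Theorem \ref{T:main}}\label{S:proof}

Fix two balls $B,B'$ with closures in $\cD$ such that all lattice translates of $\pm\overline B$ and $\pm\overline{B'}$ are pairwise disjoint. For a function $W$ with compact support in $B$ or $B'$, let $W^\#$ be its periodic extension in the general class, and the periodic extension of $W+W(-\,\cdot)$ in the even class. Fix $0\le\theta_0\in C_c^\infty(B')$, $\theta_0\neq0$, and put $\theta:=\theta_0^\#$. Let $\cO$ be the complement of all translates of $\pm\overline{B'}$. It is open, periodic and connected, and it contains $\pm B$.

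\subsection{Lyapunov-Schmidt Reduction}\label{S:LS}

Let $\epsilon_*\in\cP$, and let $\lambda_*>0$ be an eigenvalue of multiplicity $m$ at $k_*$. By unique continuation, $\langle p,\theta q\rangle$ is a scalar product on $\ker T(k_*,\lambda_*,\epsilon_*)$. Choose an orthonormal basis $p_1^*,\dots,p_m^*$ and put $\rho_j:=\theta p_j^*$. In the even class we take $\cJ p_j^*=p_j^*$. If $k_*$ is symmetric, we also arrange that each $e^{\ri k_*\cdot x}p^*_j$ is mapped to plus or minus itself by $\cC$. Both requirements can be met because $\cC$ and $\cJ$ commute and are antiunitary for this scalar product.

Consider the bordered operator
\[
V\times\C^m\to V^*\times\C^m,\qquad (p,\mu)\mapsto\Big(Tp-\sum_i\mu_i\rho_i,\ (\langle p,\rho_i\rangle)_{i}\Big).
\]
It has index zero by Lemma~\ref{L:fred}. It is injective at $(k_*,\lambda_*,\epsilon_*)$: pairing the first component with $p_i^*$ gives $\mu=0$, and then the second gives $p=0$. So it has a bounded analytic inverse for $(k,\lambda)$ near $(k_*,\lambda_*)$ and $\epsilon$ in a ball $U\subset\cS$ around $\epsilon_*$. We define $p_j$, the $m\times m$ matrix $M$ and the operator $\cG$, all depending on $(k,\lambda,\epsilon)$, by
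\begin{equation}\label{border}
Tp_j=\sum_iM_{ij}\rho_i,\quad\langle p_j,\rho_i\rangle=\delta_{ij};\qquad T\cG f-f\in\operatorname{span}\{\rho_i\},\quad\langle\cG f,\rho_i\rangle=0 .
\end{equation}
Then $M_{ij}=\langle Tp_j,p_i\rangle$ is Hermitian, $\cG$ is symmetric, and $\ker T=\{\sum_j c_jp_j:Mc=0\}$. In particular, $\lambda$ has multiplicity $m$ at $k$ exactly when $M=0$. Differentiating \eqref{border} gives $d_\epsilon p_j(W)=\lambda\cG(Wp_j)$ and
\begin{align}
\pa_\lambda M_{ij}&=-\langle\epsilon p_j,p_i\rangle,\qquad d_\epsilon M_{ij}(W)=-\lambda\langle Wp_j,p_i\rangle,\label{var1}\\
d^2_\epsilon M_{ij}(W_1,W_2)&=-\lambda^2\big(\langle\cG W_1p_j,W_2p_i\rangle+\langle\cG W_2p_j,W_1p_i\rangle\big).\label{var2}
\end{align}
Thus $\pa_\lambda M$ is negative definite.

Put $E_j:=e^{\ri k\cdot x}p_j$ and let $u_j$ be its reduced field. After shrinking the neighbourhoods, the following holds for $\epsilon\in\cP\cap U$.
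\begin{enumerate}
\item[(R1)] $E_j$ and all its $k$-derivatives solve \eqref{eq} in $\cO$, because the $\rho_i$ vanish there. All $(k,\lambda)$-derivatives of $E_j$ are smooth on $\pm B$ in the even class, and on $B$ in the general class.
\item[(R2)] $u_1,\dots,u_m$ are linearly independent on $B$. This holds at the base point by unique continuation, and nearby by continuity.
\item[(R3)] In the even class $\cJ p_j=p_j$, $\cG$ commutes with $\cJ$, and $M$ is real. If $k=k_*$ is symmetric, then $\overline{u_j}=\pm u_j$. These statements follow from the unique solvability of \eqref{border}.
\end{enumerate}

\subsection{The Transversality Theorem}

Let $\epsilon_*\in\cP$, and let $\lambda_*>0$ be an eigenvalue at each of the points $k_1,\dots,k_s$, where $k_l\ne\pm k_{l'}$ in $\B$ for $l\neq l'$. Let $M^1,\dots,M^s$ be the corresponding matrices, defined for $\epsilon$ in a common ball $U$.

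Each $k_l$ is either \emph{frozen} or allowed to vary in a small neighbourhood. Symmetric points are always frozen. The neighbourhoods are so small that the other points remain non-symmetric and that all points remain distinct up to sign. The variable $z$ consists of $\lambda$ and the points which are not frozen.

A finite family $c=(c^{l,\alpha})$ of Hermitian matrices, indexed by $l$ and multi-indices $\alpha$, is called \emph{admissible} if
\begin{itemize}
\item in the even class, all $c^{l,\alpha}$ are real;
\item for symmetric $k_l$, the $c^{l,\alpha}$ are diagonal and vanish for odd $|\alpha|$.
\end{itemize}
The admissible families form a real vector space. Each of them defines a real analytic function
\[
J_c(z,\epsilon):=\sum_{l,\alpha,i,j}c^{l,\alpha}_{ij}\,\pa_k^\alpha M^l_{ij}(k_l,\lambda,\epsilon)\in\R .
\]

\begin{thm}\label{T:trans}
Let $c_1,\dots,c_n$ be linearly independent admissible families, $J=(J_{c_1},\dots,J_{c_n})$, and let $\Sigma\subset\R^n$ be a real analytic submanifold. Then the set of $\epsilon\in\cP\cap U$ for which $J(\cdot,\epsilon)$ is not transversal to $\Sigma$ is meagre.
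\end{thm}

The proof needs two lemmas. In both we fix $a,b\in\{1,\dots,d\}$ and use the anisotropic perturbations
\begin{equation}\label{W}
W_1=(w_1\,e_a\otimes e_a)^\#,\qquad W_2=(w_2\,e_b\otimes e_b)^\#,\qquad w_1,w_2\in C_c^\infty(B,\R).
\end{equation}

\subsection{Laminates}

\begin{lem}\label{L:lam}
Let $\epsilon\in\cP\cap U$, and let $w_1=v_1^2$, $w_2=v_2^2$, where $v_1,v_2\in C_c^\infty(B,\R)$ have disjoint supports. For small $s_1,s_2>0$ put $\epsilon_\infty:=\epsilon-s_1W_1-s_2W_2$. There are scalar permittivities $\epsilon_N\in\cP$ with $\|\epsilon_N-\epsilon\|_\infty\le C(s_1+s_2)^{1/2}$ such that
\[
M^l(\cdot,\cdot,\epsilon_N)\to M^l(\cdot,\cdot,\epsilon_\infty)\qquad(N\to\infty)
\]
locally uniformly, together with all $(k,\lambda)$-derivatives. The constant $C$ is independent of $s_1,s_2,N$.
\end{lem}
\begin{proof}
Put $\eta_i:=v_i(2\epsilon s_i-s_i^2v_i^2)^{1/2}\in C_c^\infty(B)$ and
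\[
\epsilon_N:=\epsilon+\big(\eta_1\sin(Nx_a)+\eta_2\sin(Nx_b)\big)^\# .
\]
The function $\vartheta\mapsto\epsilon+\eta_i\sin\vartheta$ has the mean $\epsilon$ and the harmonic mean $(\epsilon^2-\eta_i^2)^{1/2}=\epsilon-s_iw_i$.

Fix $k,\lambda,l,j$ and let $E^N:=E_j(k,\lambda,\epsilon_N)$, $D^N:=\epsilon_NE^N$. The bordered operators have uniformly bounded inverses. Hence $E^N$ and $\nabla'\times E^N$ are bounded in $L^2_{\rm loc}$, and the matrices $M^l$ are bounded. Along a subsequence the matrices converge, $E^N\rightharpoonup E$ and $D^N\rightharpoonup D$. We claim that $D=\epsilon_\infty E$. This is clear where $\epsilon_N=\epsilon$, and it suffices to check it near $\operatorname{supp}\eta_1$. The other layers are treated in the same way.

Let $f_N$ be one of the components $E^N_c$, $c\ne a$, or $D^N_a$. We have $\nabla'\cdot D^N=0$ in $B$, and $\nabla'\times E^N$ is bounded. Therefore $\pa_af_N$ is the sum of a term bounded in $L^2$ and of derivatives $\pa_{c}$, $c\neq a$, of terms bounded in $L^2$. Let $h(x,\vartheta)$ be smooth, compactly supported in $x$, and $2\pi$-periodic with mean zero in $\vartheta$. If $\pa_\vartheta\tilde h=h$, then
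\[
h(x,Nx_a)=N^{-1}\pa_a\big[\tilde h(x,Nx_a)\big]+O(N^{-1}).
\]
The derivatives $\pa_c[\tilde h(x,Nx_a)]$, $c\ne a$, are bounded. Integration by parts, first in $x_a$ and then in the other variables, gives $\int h(x,Nx_a)f_N\dd x=O(N^{-1})$. We can thus pass to the limit in $D^N_c=\epsilon_NE^N_c$ and in $E_a^N=\epsilon_N^{-1}D^N_a$. This yields $D_c=\epsilon E_c$ for $c\neq a$ and $D_a=(\epsilon-s_1w_1)E_a$, as claimed.

The limit therefore solves \eqref{border} for $\epsilon_\infty$. By uniqueness, $M^l$ converges pointwise along the whole sequence. Each $(k,\lambda)$-derivative of $M^l$ is bounded uniformly in $N$, and the Arzel\`a--Ascoli theorem completes the proof.
\end{proof}

\subsection{The Second Variation}

For $\epsilon\in\cP\cap U$, a point $z$ and an admissible family $c$, define a real $d\times d$ matrix function on $\cO\times\cO$ by
\begin{equation}\label{R}
R(x,y):=\Real\sum_{l,\alpha,i,j}c^{l,\alpha}_{ij}\,\pa_k^\alpha\Big[\overline{u^l_i(x,k)}\,u^l_j(y,k)^T\Big]_{k=k_l}.
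\end{equation}
By (R1), each row of $R(x,\cdot)$ solves \eqref{u-eq} in $B$. Let $P$ be the operator of Lemma~\ref{L:param} for $(\lambda,\epsilon)$.

\begin{lem}\label{L:second}
\begin{enumerate}[(i)]
\item There are a constant $c_0\neq0$ and $K\in C^\infty(B\times B)$ such that for all $W_1,W_2$ as in \eqref{W}
\[
d^2_\epsilon J_c(W_1,W_2)=c_0\iint w_2(x)\big[P_{ba}(x,y)R_{ba}(x,y)+K(x,y)\big]w_1(y)\dd x\dd y .
\]
\item If $c\neq0$, then $R$ does not vanish identically on $B\times B$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) For $f\in C_c^\infty(B,\C^3)$ let $G_kf:=e^{\ri k\cdot x}\cG\big[(e^{-\ri k\cdot x}f)_{\rm per}\big]$, where the subscript denotes periodic extension. Put $S:=(L-\lambda\epsilon)P-I$. The field $Pf$ has compact support in $B$, where the $\rho_i$ vanish. So \eqref{border} gives $G_k(L-\lambda\epsilon)Pf=Pf$, that is,
\[
G_k=P-G_kS\qquad\text{on }B .
\]
Since $S$ is properly supported and smoothing, interior regularity shows that $G_kS$ has a kernel which is smooth in $(k,x,y)$ for $x,y\in B$. In the even class the same argument shows that the kernel of $G_k$ is smooth for $x\in-B$, $y\in B$.

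In the general class, \eqref{var2} and the symmetry of $\cG$ and $c^{l,\alpha}$ give
\[
d^2_\epsilon J_c(W_1,W_2)=-2\lambda^2\Real\sum c_{ij}^{l,\alpha}\,\pa_k^\alpha\int_BG_k^l(W_1E^l_j)\cdot\overline{W_2E^l_i}\dd x .
\]
The operator $P$ does not depend on $k$ or $l$, and $P_{ba}$ is real. This proves (i) with $c_0=-2\lambda^2$. In the even class, the ball $-B$ contributes the same amount as $B$, by (R3) and since $c$ is real. The terms coupling $B$ with $-B$ have smooth kernels. So (i) holds with $c_0=-4\lambda^2$.

(ii) The reduced fields of solutions of \eqref{eq} in $\cO$ form a vector space. It is closed under complex conjugation, thanks to $\cC$, and restriction to $B$ is injective on it, by unique continuation. Now $R$ is a finite sum of tensor products of such fields. Hence, if $R=0$ on $B\times B$, then $R=0$ on $\cO\times\cO$.

For $x,y\in B$ and $\tau\in\Lambda$ we have $u^l_j(y+\tau,k)=e^{\ri k\cdot\tau}u^l_j(y,k)$, and therefore
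\[
0=R(x,y+\tau)=\sum_l\Real\big(e^{\ri k_l\cdot\tau}q_l(\tau)\big),
\]
where $q_l$ is a polynomial in $\tau$. Choose $l$ for which some $c^{l,\alpha}$ is non-zero, and let $\nu$ be the largest such $|\alpha|$. The part of $q_l$ of degree $\nu$ is
\begin{equation}\label{top}
\sum_{|\alpha|=\nu}(\ri\tau)^\alpha\sum_{i,j}c^{l,\alpha}_{ij}\,\overline{u^l_i(x)}\,u^l_j(y)^T .
\end{equation}
Distinct characters of $\Lambda$ are linearly independent over the polynomials. If $k_l$ is not symmetric, we conclude that $q_l=0$. If $k_l$ is symmetric, we conclude that $\Real q_l=0$; in this case \eqref{top} is real, by admissibility and (R3). In both cases \eqref{top} vanishes for all $x,y\in B$ and $\tau\in\Lambda$. By (R2), $c^{l,\alpha}=0$ for $|\alpha|=\nu$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{T:trans}}

\textbf{Step 1.} \emph{Reduction to an analytic branch.} By second countability we may localize. So let $\Sigma=\varphi^{-1}(0)$, where $\varphi$ is an analytic submersion into $\R^q$, $q\ge1$, and let $(z,\epsilon)$ range over a product neighbourhood which $J$ maps into the domain of $\varphi$. Put
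\[
\Theta(t,\epsilon):=\mu\cdot\varphi(J(z,\epsilon)),\qquad t=(z,\mu),\quad\mu\in\R^q\setminus\{0\}.
\]
Transversality fails at $\epsilon$ exactly when $\Theta(\cdot,\epsilon)$ has a critical point. At such a point $\Theta=\mu\cdot\nabla_\mu\Theta=0$.

Let $\cF$ be the countable ring generated by $\mathbb Q$, the coordinates of $t$ and all derivatives $\pa_t^\beta\Theta$. By Lemma~\ref{L:select}, if $\Theta(\cdot,\epsilon)$ has critical points, then one of them is a regular zero of a square system $g(\cdot,\epsilon)=0$ with components in $\cF$. Near such a point the implicit function theorem provides a compact ball $K_0$ in the $t$-space, a ball $U'\subset\cS$ and an analytic map $t:U'\to K_0$ such that $t(\epsilon)$ is the only zero of $g(\cdot,\epsilon)$ in $K_0$. There are countably many systems $g$, and for each of them countably many such neighbourhoods cover all regular zeros with $\epsilon\in\cP$.

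The exceptional set is thus contained in a countable union of sets
\[
\{\epsilon\in\cP\cap U':\Psi(\epsilon)=0\},\qquad\Psi(\epsilon):=\nabla_t\Theta(t(\epsilon),\epsilon).
\]
Each of them is closed in $\cP\cap U'$. It remains to show that it has no interior point in $\cP$. Suppose that it has one. Since $\Psi$ is analytic along segments and $\cP\cap U'$ is convex, $\Psi$ then vanishes on all of $\cP\cap U'$. Note that $U'$ is a ball in the $L^\infty$-norm.

\medskip
\textbf{Step 2.} \emph{Passage to anisotropic media.} Fix $\epsilon\in\cP\cap U'$, and let $W_1,W_2,\epsilon_N,\epsilon_\infty$ be as in Lemma~\ref{L:lam}. For small $s_1,s_2$ we have $\epsilon_N\in\cP\cap U'$ and $\epsilon_\infty\in U'$. By that lemma, $f(\cdot,\epsilon_N)\to f(\cdot,\epsilon_\infty)$ uniformly on $K_0$ for every $f\in\cF$. Hence each limit point of $t(\epsilon_N)$ is a zero of $g(\cdot,\epsilon_\infty)$ in $K_0$, and so $t(\epsilon_N)\to t(\epsilon_\infty)$. It follows that $\Psi(\epsilon_\infty)=\lim\Psi(\epsilon_N)=0$. Consequently $\Phi:=\Theta(t(\cdot),\cdot)$ also vanishes at $\epsilon_\infty$. Differentiating with respect to $s_1,s_2$ at zero, we obtain at the point $\epsilon$
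\begin{equation}\label{vanish}
d\Psi(W_1)=d\Psi(W_2)=0,\qquad d^2\Phi(W_1,W_2)=0 .
\end{equation}
Every real test function on an open set is a difference of two squares of test functions on that set. By linearity, \eqref{vanish} holds for all $w_1,w_2$ in \eqref{W} with disjoint supports.

\medskip
\textbf{Step 3.} \emph{The contradiction.} At $(t(\epsilon),\epsilon)$ put $\mathsf A:=\nabla_t^2\Theta$ and $\ell(W):=d_\epsilon\nabla_t\Theta(W)$. The first part of \eqref{vanish} reads $\mathsf A\,dt(W_i)=-\ell(W_i)$. Since $\nabla_t\Theta=0$, the second part becomes
\[
d_\epsilon^2\Theta(W_1,W_2)=\ell(W_1)\cdot\mathsf A^+\ell(W_2),
\]
where $\mathsf A^+$ is the pseudoinverse of $\mathsf A$. By the chain rule,
\[
d^2_\epsilon\Theta(W_1,W_2)=d^2_\epsilon J_c(W_1,W_2)+\nabla^2(\mu\cdot\varphi)\big(d_\epsilon J(W_1),d_\epsilon J(W_2)\big),\qquad c:=\sum_{i=1}^n\pa_i(\mu\cdot\varphi)\,c_i .
\]
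Here $c\ne0$, because $\mu\neq0$, $\varphi$ is a submersion and the $c_i$ are independent.

By \eqref{var1} and (R1), $\ell(W_i)$ and $d_\epsilon J(W_i)$ are integrals of $w_i$ against smooth functions on $B$. Lemma~\ref{L:second}(i) now shows that, for all $a,b\le d$, the product $P_{ba}R_{ba}$ agrees off the diagonal with a smooth function on $B\times B$. By Lemma~\ref{L:kernel}, $R=0$ on $B\times B$. This contradicts Lemma~\ref{L:second}(ii).\qed

\subsection{Crossings, Critical Points and Edges}

We now prove Theorem~\ref{T:main}. Each case below concerns configurations $(\epsilon,\lambda,k_1,\dots,k_s)$ with $s\le2$, prescribed multiplicities and prescribed frozen points. These configurations form a second countable space, so countably many of the neighbourhoods of Theorem~\ref{T:trans} cover them. In such a neighbourhood they satisfy $M^l=0$. We may therefore assume all the transversality statements used below simultaneously, after removing a meagre subset of $\cP$. Unless stated otherwise, $\Sigma=\{0\}$.

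\medskip
\emph{Proof of (i).} At a symmetric point with multiplicity $m\ge2$ take $J=(M_{11},M_{22})$. Since $z=\lambda$ is one-dimensional, transversality means that $J$ has no zeros. So the eigenvalues at symmetric points are simple.

At a non-symmetric point take $z=(k,\lambda)\in\R^{d+1}$ and $J=M$. The target has dimension $m^2$ in the general class and $m(m+1)/2$ in the even class. At a zero, $D_zM$ is onto, and $d+1\le4$ forces $m\le2$. For $m=2$ the target has dimension $r+1$. Thus $\{M=0\}$ is an analytic manifold of dimension $d-r$, or empty if $d<r$. As $\pa_\lambda M\neq0$, it is a graph over a submanifold of $\B$.

At a zero $(k_0,\lambda_0)$ we apply a constant congruence, real in the even class, to achieve $\pa_\lambda M=-I$. Then
\[
M(k_0+h,\lambda)=(\lambda_0-\lambda+v\cdot h)I+\sum_{i=1}^r(Ah)_i\sigma_i+O\big(|h|^2+|\lambda-\lambda_0|^2\big),
\]
where the $\sigma_i$ are the three Pauli matrices, or the two real ones. Surjectivity of $D_zM$ means that $A$ has rank $r$. Both eigenvalues of $M$ are strictly decreasing in $\lambda$, and their zeros are the two band functions. This gives \eqref{cone}.

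\medskip
\emph{Proof of (ii).} At a simple eigenvalue $M$ is scalar, and $\lambda_n$ is the analytic solution of $M(k,\lambda_n(k))=0$. A critical point is a zero of $(M,\nabla_kM)$, and there $\nabla^2\lambda_n=-\nabla_k^2M/\pa_\lambda M$.

At a non-symmetric point take $z=(\lambda,k)$ and $J=(M,\nabla_kM)$. At a zero of $J$ the Jacobian is block triangular with the diagonal blocks $\pa_\lambda M$ and $\nabla^2_kM$. By transversality it is invertible, so the critical point is non-degenerate. If instead we freeze $k$ at one of the finitely many non-symmetric points with $4k\in\Lambda^*$, then $z=\lambda$ and the same $J$ has no zeros.

At a symmetric point take $z=\lambda$, $J=(M,\nabla_k^2M)$, and let $\Sigma$ be the product of $\{0\}$ with the manifold of symmetric matrices of a given rank less than $d$. Its codimension is at least two, so $J$ avoids it. Hence the Hessian is invertible here as well.

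Finally consider two critical points with $k_2\neq\pm k_1$ and the same value. Let $J$ consist of $M^1$, $M^2$ and of $\nabla_kM^l$ for those $k_l$ which are not symmetric. Then $J$ has $\dim z+1$ components and therefore no zeros.

\medskip
\emph{Proof of (iii).} At a crossing choose $h$ with $Ah\ne0$ and $v\cdot h\geq0$. By \eqref{cone}, $\lambda_n(k_0-sh)<\lambda_n(k_0)<\lambda_{n+1}(k_0+sh)$ for small $s>0$. So the crossing value is an interior point of the spectrum. A gap edge is thus a simple eigenvalue at every point of its level set. At such a point the gradient vanishes and the Hessian is semidefinite, since otherwise the edge would again be an interior point. By (ii) the Hessian is definite and the level set is $\{k_*,-k_*\}$. As the eigenvalue is simple and the band functions are even, only one band attains it.\qed

\begin{proof}[Proof of Corollary \ref{C:open}]
Density follows from Theorem~\ref{T:main} with $\cD=\R^d$, because smooth functions are dense in $C^m$. Let $\min\lambda_n$ be a regular edge for $\epsilon_*$, attained at $\pm k_*$. For $\epsilon$ close to $\epsilon_*$ in $L^\infty$, the gap persists, $\min\lambda_{n+1}>\min\lambda_n$, and all minimizers of $\lambda_n$ are close to $\pm k_*$. Near these points $\lambda_n$ is analytic in $(k,\epsilon)$ by Sec.~\ref{S:LS}; for $m<\infty$ take $\theta=1$ there, which makes unique continuation unnecessary. So $\lambda_n$ keeps a positive definite Hessian and has at most one minimizer near each of $\pm k_*$. By evenness, the minimizers form one pair. Maxima are treated in the same way.
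\end{proof}

\section{Proof of Theorem \ref{T:soliton}}\label{S:NL}

We first recall \cite[Theorem 1.1]{DR}. Let $d=2$, $\kappa\ne0$, and let $\epsilon\in W^{2,\infty}$, $\inf\epsilon>0$, and $\chi^{(3)}\in H^2_{\rm loc}$ be real, periodic and even. Let the gap edge $\omega_*$ be attained exactly at $k^{(1)},\dots,k^{(N)}$, by a simple eigenvalue $\omega_n$ which is $C^2$ with a definite Hessian at these points and simple almost everywhere in $\B$. Let $E^{(j)}=\cJ E^{(j)}$ be the normalized Bloch waves. The CMEs are
\begin{equation}\label{CME}
\Omega A_j+\tfrac12\nabla\cdot\big(\nabla^2\omega_n(k^{(j)})\nabla A_j\big)+\sum I^j_{pqr}A_pA_q\overline{A_r}=0,\qquad j=1,\dots,N,
\end{equation}
where the sum runs over all $(p,q,r)$ with $k^{(p)}+k^{(q)}-k^{(r)}-k^{(j)}\in\Lambda^*$, and
\[
I^j_{pqr}=\frac{\omega_*}2\sum_{a,b,c,e}\int_\cQ\underline\chi_{abce}E^{(p)}_aE^{(q)}_b\overline{E^{(r)}_c}\,\overline{E^{(j)}_e}\dd x\in\R .
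\]
Suppose that $A\in H^s(\R^2,\C^N)$, $s>1$, solves \eqref{CME} with $A(-y)=\overline{A(y)}$. Suppose also that the kernel of the real linearization at $A$ is spanned by $\pa_1A$, $\pa_2A$ and $\ri A$. Then for small $\delta$, equation \eqref{NL} with $\omega=\omega_*+\Omega\delta^2$ has a solution within $O(\delta)$ of $\delta\sum_jA_j(\delta\,\cdot)E^{(j)}$ in $H^2(\R^2)$.

By Theorem~\ref{T:main}, the spectral hypotheses hold at every edge, with $N=1$ if $k_*$ is symmetric and $N=2$ otherwise. We take $k^{(1)}=k_*$. If $N=2$, then $k^{(2)}=-k_*$ and $4k_*\notin\Lambda^*$. So only the terms $|A_p|^2A_j$ occur in the $j$-th equation. We have $I^1_{111}=\gamma$, and we put $\beta:=I^2_{211}+I^2_{121}$.

If $\Omega\gamma<0$, then \eqref{CME} has the real, even solution
\[
A_1(y)=|\gamma|^{-1/2}Q(\sqrt2\,\mathsf H^{-1/2}y),\qquad A_2=0\quad(\text{if }N=2).
\]
After a linear change of variables, the linearization is diagonal. It consists of
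\[
L_+=-\Delta+1-3Q^2,\qquad L_-=-\Delta+1-Q^2
\]
and, if $N=2$, two copies of $-\Delta+1-(\beta/\gamma)Q^2$. It is known that $\ker L_-=\operatorname{span}\{Q\}$, that $\ker L_+=\operatorname{span}\{\pa_1Q,\pa_2Q\}$, and that $L_+$ has exactly one negative eigenvalue \cite{We,Kw,CGNT}. Let $\mathcal E$ be the discrete set of eigenvalues $\mu$ of $(-\Delta+1)v=\mu Q^2v$. The solution is non-degenerate if $N=1$, or if $\beta/\gamma\notin\mathcal E$. The facts just quoted show that the two lowest elements of $\mathcal E$ are $1$ and $3$. In particular $2\notin\mathcal E$.

It remains to check that the continuous linear functionals $\gamma$ and $\beta-\mu\gamma$, $\mu\in\mathcal E$, of $\chi^{(3)}$ are non-zero. The reduced field of $E_*$ is non-zero, so some component $E_{*,a}$ with $a\le2$ is non-zero. Consider the constant tensor whose only non-zero entry is $\chi^{(3)}_{aaaa}=1$. For it, $\gamma=\frac32\omega_*\int_\cQ|E_{*,a}|^4>0$. Since $E^{(2)}=\pm\cC E_*$, we have $|E^{(2)}_a|=|E_{*,a}|$, and hence $\beta=2\gamma$. So none of the functionals vanishes on this tensor. There are only countably many edges, and the theorem follows.\qed

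\appendix
\section{Appendix}

\subsection{Products of a Green's Function and a Solution}

\begin{lem}\label{L:kernel}
In the setting of Sec.~\ref{S:local}, let $R$ be a smooth real $d\times d$ matrix function on $B\times B$ such that each row of $R(x,\cdot)$ solves \eqref{u-eq}. Suppose that for all $a,b\le d$ the product $P_{ba}R_{ba}$ (no summation) agrees off the diagonal with a smooth function on $B\times B$. Then $R=0$.
\end{lem}
\begin{proof}
If $R(x,\cdot)$ vanishes to infinite order at $x$ for every $x\in B$, then $R=0$ by Aronszajn's theorem. Otherwise let $m$ be the smallest order of vanishing as $x$ ranges over $B$. Then
\[
R(x,y)=\mathcal H(x;y-x)+O(|y-x|^{m+1}),
\]
where $\mathcal H(x;\cdot)$ is a homogeneous matrix polynomial of degree $m$. Some entry $h:=\mathcal H_{ba}(x_0;\cdot)$ is non-zero. The terms of degree $m-2$ in \eqref{u-eq} show that $h$ is harmonic.

Let $p$ be the symbol of $P_{ba}$. The operator with the kernel $P_{ba}R_{ba}$ is a classical pseudodifferential operator with the symbol
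\[
\sum_\alpha\frac1{\alpha!}\,\pa_\xi^\alpha p(x,\xi)\,D_y^\alpha R_{ba}(x,y)\big|_{y=x},
\]
see \cite[Sec.~18.1]{Ho}. At $x_0$, the term of degree $-m$ is a non-zero multiple of
\begin{equation}\label{pole}
h(\pa_\xi)\frac{\xi_a\xi_b}{|\xi|^2}=\frac{(-2)^m\,m!\;h(\xi)\,\xi_a\xi_b+|\xi|^2q(\xi)}{|\xi|^{2m+2}},
\end{equation}
where $q$ is a polynomial.

By assumption, this operator is the sum of a smoothing operator and one whose kernel is supported on the diagonal. The latter is locally a differential operator, by Peetre's theorem. Hence \eqref{pole} is a polynomial, and $|\xi|^2$ divides $h(\xi)\xi_a\xi_b$. For $d\ge2$ the polynomial $|\xi|^2$ is prime in $\R[\xi]$, so it divides $h$. But a non-zero harmonic polynomial is never divisible by $|\xi|^2$.
\end{proof}

\subsection{Selection of a Regular Critical Point}

\begin{lem}\label{L:select}
Let $\Theta$ be real analytic on an open set $O\subset\R^n$, and let $\cF$ be the ring generated by $\mathbb Q$, $t_1,\dots,t_n$ and all derivatives of $\Theta$. If $\Theta$ has a critical point in $O$, then there are a critical point $t$ and $g\in\cF^n$ with $g(t)=0$ and $\det Dg(t)\ne0$.
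\end{lem}
\begin{proof}
For a critical point $t$ let $I_t:=\{f\in\cF:f(t)=0\}$, and let $\nu(t)$ be the dimension of the span of the vectors $\nabla f(t)$, $f\in I_t$. Choose $t$ for which $\nu=\nu(t)$ is maximal, and choose $g_1,\dots,g_\nu\in I_t$ with independent gradients at $t$. We have to show that $\nu=n$.

Suppose that $\nu<n$. After renumbering the coordinates, $\mathcal N:=\{g_1=\dots=g_\nu=0\}$ is near $t$ an analytic graph over $(t_{\nu+1},\dots,t_n)$. The vector fields
\[
X_jf:=\det\frac{\pa(g_1,\dots,g_\nu,f)}{\pa(t_1,\dots,t_\nu,t_j)},\qquad j=\nu+1,\dots,n,
\]
form a frame of the tangent bundle of $\mathcal N$ near $t$. They map $\cF$ to $\cF$. They also map $I_t$ to $I_t$, because for $f\in I_t$ the gradient $\nabla f(t)$ is a combination of the $\nabla g_i(t)$. So the restriction of any $f\in I_t$ to $\mathcal N$ vanishes to infinite order at $t$, and by analyticity it vanishes near $t$.

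This applies to $f=\pa_i\Theta$. Hence all points of $\mathcal N$ near $t$ are critical points. Choose such a point $t'$ whose last coordinate is a rational number $\varrho$. Then $g_1,\dots,g_\nu$ and $t_n-\varrho$ belong to $I_{t'}$ and have independent gradients at $t'$. This contradicts the maximality of $\nu$.
\end{proof}

\end{document}
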